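\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\hQ}{\widehat Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\pf}{\noindent{\it Proof.} }

\title{Kawanaka's $q$-Littlewood Formula for Root Systems,\\
Involutions and Frobenius--Schur Indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Kawanaka's $q$-Littlewood formula to every reduced root system, in the
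form of a $(q,t)$-analogue of the Frobenius--Schur theorem. The integral of
$P_\lambda(x^2;q^2,t^2)$ against the Macdonald weight with parameters $(q,t)$
vanishes unless $\lambda$ is self-dual, and is otherwise an explicit product. The
theorem may be twisted by any involution of the Dynkin diagram. Kawanaka's formula
and its Macdonald polynomial version are limits of the twisted case of type $A$.
The two root lengths may carry independent parameters in type $G_2$, and we prove
that they may not in types $B$, $C$ and $F$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A principal application of the minor summation formula in the paper of Ishikawa
and Wakayama \cite[Theorem 5.1]{IW} is a short proof of Kawanaka's formula
\cite{Ka}
\begin{equation}\label{kawa}
\sum_\lambda\prod_{s\in\lambda}\frac{1+q^{h(s)}}{1-q^{h(s)}}\,s_\lambda(x)
=\prod_i\frac{(-qx_i;q)_\infty}{(x_i;q)_\infty}\prod_{i<j}\frac1{1-x_ix_j}.
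\end{equation}
Kawanaka conjectured, and Langer, Schlosser and Warnaar \cite{LSW} proved, the
generalization
\begin{equation}\label{lsw}
\sum_\lambda\prod_{s\in\lambda}
\frac{1+q^{a(s)}\tau^{l(s)+1}}{1-q^{a(s)+1}\tau^{l(s)}}\,P_\lambda(x;q^2,\tau^2)
=\prod_i\frac{(-\tau x_i;q)_\infty}{(x_i;q)_\infty}
\prod_{i<j}\frac{(\tau^2x_ix_j;q^2)_\infty}{(x_ix_j;q^2)_\infty}.
\end{equation}
Rains \cite{R1,R2} placed \eqref{lsw} among the quadratic transformations of
elliptic Selberg integrals, and Rains and Warnaar \cite{RW} gave a bounded form of
it. These results belong to types $A$ and $BC$.

The purpose of this paper is to prove a formula of this kind for all reduced root
systems. Recall that the Frobenius--Schur indicator $\int\chi_\lambda(g^2)\,dg$ of
a compact group is $\pm1$ if $\lambda$ is self-dual and $0$ otherwise. We replace
the character by a Macdonald polynomial with parameters $(q^2,t^2)$, and the Haar
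measure by the Macdonald weight with parameters $(q,t)$. We also allow a twist by
a diagram involution. Theorem~\ref{main} says that the vanishing persists and that
the sign deforms to a product over the positive roots.

The twisted case of type $A$ is closely related to the results of \cite{R2,RW},
and we claim only a new proof of it. Rains \cite{R1} also considers Koornwinder
polynomials in squared variables. There the four boundary parameters are squared
too, which destroys the signs that define the polynomials of types $B$, $C$, $D$.
So his integral differs from ours, although the untwisted case of type $A$ may be
a limit of it. To our knowledge the theorem is new in all types $B$ to $G$.
Non-reduced root systems are not treated here.

Affine Hecke algebras were applied to vanishing integrals by Rains and Vazirani
\cite{RV}. Our proof uses two other known ideas. One is the Hecke module on
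involutions of Lusztig and Vogan \cite{LV,Lu}. The other is the topological
picture of the double affine braid group and its duality, due to van der Lek,
Cherednik and Ion (see \cite{Io}). We combine them by attaching flat sections of a
local system to the fixed loci of involutions. In one system of coordinates these
sections are constant terms, and in the dual system they are products.

Section~2 fixes notation and recalls the Lusztig--Vogan module. In Section~3 we
state the formulas. The local systems are studied in Section~4, and the main
theorem is proved in Section~5. In Section~6 we deduce \eqref{kawa} and
\eqref{lsw}. The Appendix shows that our hypothesis on the parameters cannot be
dropped.

\section{Root systems and the Lusztig--Vogan module}

Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$, with
simple roots $\alpha_1,\dots,\alpha_n$, Weyl group $W$, longest element $w_0$,
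root lattice $Q$ and weight lattice $P$. Put either $d_\alpha=1$ for all $\alpha$,
or $d_\alpha=|\alpha|^2/|\alpha_{\rm short}|^2$ for all $\alpha$. The vectors
$\alpha'=d_\alpha\alpha^\vee$ form a root system $R'$ with root lattice $Q'$.

Let $F=V\oplus\R\delta$ be the space of affine functions on $V$, where $\delta$ is
the constant function $1$. We write $\nabla f$ for the gradient and
$a^\vee(f)=2(\nabla a,\nabla f)/|\nabla a|^2$. The sets
\[
S=\{\alpha+jd_\alpha\delta\},\qquad S'=\{\alpha'+jd_\alpha\delta\}
\qquad(\alpha\in R,\ j\in\Z)
\]
are affine root systems, with their standard bases. The two choices of $d$ are the
cases (1.4.1) and (1.4.2) of \cite{M3}. The parameters $t_\alpha$ depend only on
the length of $\alpha$, and $t_a=t_\alpha$ if $\nabla a$ is $\alpha$ or $\alpha'$.
We put
\[
z_a=t_a-t_a^{-1},\qquad c_a=t_a^{-1/2}-t_a^{1/2},\qquad
G_a(x)=\frac{t_a^{-1}-t_ax}{1-x}.
\]

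Fix a diagram automorphism $\sigma$ of $R$ with $\sigma^2=1$, and put
$*=-w_0\sigma$. Both act on $S$ and $S'$ and preserve their bases. Let
$\chi_\sigma=-1$ if $R=A_{2m}$ and $\sigma\ne1$, and $\chi_\sigma=1$ otherwise.
Define $\chi_*$ in the same way.

The following notation applies to the pair $(S,\sigma)$ and equally to $(S',*)$.
Put $\hQ=\Z S$, and write $\eta^\beta$ for the basis of the group algebra
$\C[\hQ^\sigma]$ of the fixed lattice. Given a sign $\ep$, we attach to each
$\sigma$-orbit $o\ni a$ of affine roots
\begin{equation}\label{orb}
\eta_o=\pm\eta^{\sum_{b\in o}b},\qquad \tau_o=(\ep t_a)^{|o|},\qquad
\mu_o=\frac{1-\eta_o}{1-\tau_o\eta_o}.
\end{equation}
The minus sign is taken exactly when $o=\{b+\sigma b\}$ for some affine root $b$.
Thus the sign of a fixed root $\alpha+jd_\alpha\delta$ is $\chi_\sigma^{\,j+1}$.
We shall use Macdonald's identity \cite{M1} in the form
\begin{equation}\label{poinc}
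\sum_{w\in W^\sigma}w\prod_{o\subset R_-}\mu_o^{-1}
\quad\text{is a constant, which equals $1$ at $t=0$.}
\end{equation}
Indeed $\prod_{o\subset R_-}(1-\eta_o)$ is the Weyl denominator of a root system
with Weyl group $W^\sigma$. So the sum is a Laurent polynomial, and it stays
bounded at infinity in every chamber.

In the rest of this section the parameters are real numbers in $(0,1)$.

\begin{lem}\label{LV}
Let $\mathcal G$ be a Coxeter group with a diagram automorphism $\omega$,
$\omega^2=1$. Let the parameters $t_r$ of the simple reflections be invariant
under conjugation in $\mathcal G\rtimes\langle\omega\rangle$. Assume that $rr'$
has order $2$ or $6$ whenever $t_r\ne t_{r'}$. Then the space with basis $a_\xi$,
indexed by the involutions $\xi\in\mathcal G\omega$, is a module over the Hecke
algebra with relations $(\sT_r-t_r)(\sT_r+t_r^{-1})=0$, in which, for $r\xi>\xi$,
\begin{equation}\label{LVf}
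\sT_ra_\xi=\begin{cases}a_{r\xi r}&\text{if }r\xi\ne\xi r,\\
-a_\xi+c_ra_{r\xi}&\text{if }r\xi=\xi r.\end{cases}
\end{equation}
\end{lem}
\pf
For equal parameters this is \cite[Theorem 0.1]{Lu} with $u=-t$, after dividing
$T_r$ by $t$ and $a_w$ by $t^{\ell(w)/2}$. In general, \eqref{LVf} and the
quadratic relation define the operators. Only the braid relation for a pair with
$t_r\ne t_{r'}$ remains to be checked.

We check it on the span of one double coset of $\langle r,r'\rangle$, with minimal
element $b$. These cosets are listed in \cite[\S1.4]{Lu}, and $brb\ne r'$. Put
$D_r=(\sT_r+1)/c_r$. If $b$ commutes with neither reflection, \eqref{LVf}
describes the regular representation of the dihedral Hecke algebra in the basis
$\sT_y$. If $b$ commutes only with $r$, it describes the same representation in
the basis $\sT_y,\sT_yD_r$, with $y$ minimal in $y\langle r\rangle$. If $b$
commutes with both and the order is $2$, the basis is $1,D_r,D_{r'},D_rD_{r'}$.

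In the last case the order is $6$. Put $A=\sT_r\sT_{r'}$ and $B=\sT_{r'}\sT_r$.
Divide the dihedral Hecke algebra by the ideal generated by
\[
c_rc_{r'}(D_{r'}AD_r-D_rBD_{r'})=B^2-B-A^2+A.
\]
This element vanishes in the four linear characters, and in the two-dimensional
irreducible representation in which $A$ and $B$ have trace $1$ and determinant
$1$. So the quotient has dimension at least $8$. The eight elements
$1$, $D_r$, $D_{r'}$, $\sT_{r'}D_r$, $\sT_rD_{r'}$, $AD_r$, $BD_{r'}$ and
$D_{r'}AD_r$ transform according to \eqref{LVf}. Hence they span the quotient and
form a basis of it. $\Box$

\section{Indicator formulas of Macdonald polynomials}

Let $P_\lambda(q,t)$, for dominant $\lambda\in P$, be the monic Macdonald
polynomials for the weight
$\prod_{\alpha\in R}(e^\alpha;q^{d_\alpha})_\infty/
(t_\alpha e^\alpha;q^{d_\alpha})_\infty$. Its twisted form is
\[
\Delta_\sigma=\prod_{\alpha=\sigma\alpha}
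\frac{(\chi_\sigma e^\alpha;\chi_\sigma q^{d_\alpha})_\infty}
{(\chi_\sigma t_\alpha e^\alpha;\chi_\sigma q^{d_\alpha})_\infty}
\prod_{\{\alpha\ne\sigma\alpha\}}
\frac{(e^{\alpha+\sigma\alpha};q^2)_\infty}
{(t_\alpha^2e^{\alpha+\sigma\alpha};q^2)_\infty},
\]
where the second product has one factor for each orbit of size two. Let $\psi$ be
the ring homomorphism $e^\lambda\mapsto e^{\lambda+\sigma\lambda}$, and let
$[\ ]_0$ denote the constant term. We define the \emph{indicator}
\[
\FS_\sigma(\lambda)=\frac{[\psi(P_\lambda(q^2,t^2))\,\Delta_\sigma]_0}
{[\Delta_\sigma]_0}.
\]
For $\sigma=1$ it is the average of $P_\lambda(x^2;q^2,t^2)$ against the Macdonald
weight.

Put $\tau_\alpha=-t_\alpha$, and let $h$ be the height of $\delta$ in $S'$. For a
positive root with $\alpha'=\sum m_i\alpha_i'$, put
\[
\lambda_\alpha=(\lambda,\alpha^\vee),\qquad
y_\alpha=\chi_*\prod_i\tau_{\alpha_i}^{m_i},\qquad
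p_\alpha=\chi_*\bigl((-1)^hq\bigr)^{d_\alpha}.
\]
When $d=1$, $h$ is the Coxeter number, and $p_\alpha=\chi_\sigma q$.

\begin{thm}\label{main}
Assume that all $t_\alpha$ are equal, or that $R=G_2$. If $\lambda^*\ne\lambda$,
then $\FS_\sigma(\lambda)=0$. If $\lambda^*=\lambda$, then
\begin{align*}
\FS_\sigma(\lambda)={}&\prod_{\substack{\alpha>0\\ \alpha=\alpha^*}}
(-1)^{\lambda_\alpha}
\frac{(\tau_\alpha y_\alpha;p_\alpha)_{\lambda_\alpha}\,
(-p_\alpha y_\alpha/\tau_\alpha;p_\alpha)_{\lambda_\alpha}}
{(y_\alpha;p_\alpha)_{\lambda_\alpha}\,(-p_\alpha y_\alpha;p_\alpha)_{\lambda_\alpha}}\\
&\times\prod_{\substack{\{\alpha\ne\alpha^*\}\\ \alpha>0}}
\frac{(t_\alpha^2y_\alpha^2;q^2)_{\lambda_\alpha}\,
(q^2y_\alpha^2/t_\alpha^2;q^2)_{\lambda_\alpha}}
{(y_\alpha^2;q^2)_{\lambda_\alpha}\,(q^2y_\alpha^2;q^2)_{\lambda_\alpha}}.
\end{align*}
\end{thm}

\begin{ex}\rm
For $d=1$, $\sigma=1$ and $t=q$, the weight is the Haar measure and every quotient
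above equals $1$. This is the classical Frobenius--Schur theorem. For $d=1$ and
the spin weight of $B_2$, the sign $-1$ deforms to
$-(1-t)(1+t^2)(1+q)/(1-qt^3)$.
\end{ex}

At $t=-q$ the polynomial $P_\lambda(q^2,t^2)$ is still a Weyl character if $d=1$.
The weight is no longer the Haar measure, and we obtain the analogue of the hook
product in \eqref{kawa}.

\begin{cor}
Let $d=1$, $t=-q$, $\sigma=-w_0$ and $R\ne A_{2m}$, and let $\rho$ be the Weyl
vector. Then for every dominant $\lambda$
\[
\FS_\sigma(\lambda)=\prod_{\alpha>0}(-1)^{\lambda_\alpha}\,
\frac{1-q^{(\lambda+\rho,\alpha^\vee)}}{1+q^{(\lambda+\rho,\alpha^\vee)}}\cdot
\frac{1+q^{(\rho,\alpha^\vee)}}{1-q^{(\rho,\alpha^\vee)}}.\qquad\Box
\]
\end{cor}

One would like to have a product formula with independent parameters for every
$R$. The next statement shows that Theorem~\ref{main} covers all the root systems
for which this is possible.

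\begin{prop}\label{sharp}
Let $R$ be $B_n$, $C_n$ $(n\ge2)$ or $F_4$, with independent parameters on the two
root lengths. Then for some $\lambda$ the indicator $\FS_1(\lambda)$ is non-zero,
and is not a constant times a monomial times a quotient of products of factors
$1\pm(\text{monomial})$.
\end{prop}

Both sides of Theorem~\ref{main} are holomorphic near $q=t_\alpha=0$. In Sections
4 and 5 we may therefore assume that $q$ and the distinct $t_\alpha$ are small,
positive and algebraically independent.

\section{Local systems and matching families}

In this section $\Sigma$ is $S$, or $S'$, or the finite subsystem $S_J\subset S$
spanned by a proper $\sigma$-stable set $J$ of simple roots. If $\Sigma=S'$, read
$*$ for $\sigma$ and $\Z S'$ for $\hQ$. Let $W_\Sigma$ be the Weyl group and
$C\subset V$ the fundamental chamber. For $w\in W_\Sigma$ put
$\Sigma(w)=\Sigma_+\cap w\Sigma_-$.

The group $\Gamma_0=\hQ\rtimes W_\Sigma$ acts on $Z=V\times F$ by
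$w(u,f)=(wu,wf)$ and $\beta(u,f)=(u,f+\beta)$. For $a\in\Sigma$ and $k\in\Z$ put
\[
x=a(u),\qquad y=a^\vee(f)-k,\qquad H_{a,k}=\{x=y=0\}.
\]
The element $r_{a,k}:(u,f)\mapsto(s_au,s_af+ka)$ fixes $H_{a,k}$ pointwise and
negates $(x,y)$. Let $Z^\circ$ be the complement of all the $H_{a,k}$.

\begin{defi}\rm
A \emph{Hecke local system} is a $\Gamma_0$-equivariant local system of complex
vector spaces on $Z^\circ$ with the following property. Near a generic point of
$H_{a,k}$, let $T$ be the operator which applies $r_{a,k}$ and then continues
counterclockwise through a half-turn in the $(x,y)$-plane. Then $T-T^{-1}=z_a$.
\end{defi}

Let $M$ be the space of flat sections over the convex set $C\times F$. An element
$\beta\in\hQ$ acts on $M$ by an operator $X^\beta$. For a simple root $a$, let
$T_a^{(k)}$ apply $s_a$ and then continue across the wall $a(u)=0$ at a place
where $k-1<a^\vee(f)<k$. Put $T_a=T_a^{(0)}$. Then $T_a^{(1)}=T_a^{-1}$, and the
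$T_a$ satisfy the braid relations. Equivariance and the Hecke relation give
\begin{equation}\label{bern}
X^\beta T_a^{(k)}=T_a^{(k+a^\vee(\beta))}X^{s_a\beta},\qquad
T_a^{(k)}-T_a^{(k+1)}=z_aX^{ka}.
\end{equation}
So $M$ is a module over the Hecke algebra $\mathcal H_\Sigma$ in Bernstein's
presentation. After inverting the elements $1-X^a$ we have
\begin{equation}\label{phi}
T_a^{(k)}=\phi_a+\frac{z_aX^{ka}}{1-X^a},\qquad
X^\beta\phi_a=\phi_aX^{s_a\beta},\qquad
\phi_a^2=1-\frac{z_a^2X^a}{(1-X^a)^2}.
\end{equation}
The $\phi_a$ are the usual intertwiners. They satisfy the braid relations, so
$\phi_w$ is defined for $w\in W_\Sigma$.

\begin{lem}\label{equiv}
Hecke local systems are equivalent to $\mathcal H_\Sigma$-modules.
\end{lem}
\pf
Given $M$, place a copy $w\otimes M$ over $wC\times F$. Glue $s_a\otimes M$ to $M$
by the operators $T_a^{(k)}$, and translate these gluings by $W_\Sigma$. They are
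consistent because $T_a^{(k)}T_a^{(1-k)}=1$, and equivariant by \eqref{bern}.

It remains to see that there is no monodromy around a face of $C$ of codimension
two. By equivariance we may assume that $-1<a^\vee(f)<0$ for all positive roots
$a$ vanishing on the face. The assertion is then the braid relation. The
construction is functorial and inverse to taking sections. $\Box$
\medskip

Let $\Xi$ be the set of all involutions of $Z$ of the form
\[
\xi=(\vt,\beta):(u,f)\mapsto(\vt u,\beta-\vt f),\qquad
\vt\in W_\Sigma\sigma,\quad\beta\in\hQ.
\]
The fixed set of $\xi$ is $Z_\xi=V^\vt\times\{f:f+\vt f=\beta\}$.

Suppose that a point of $Z_\xi$ lies on exactly one of the planes, say $H_{a,k}$.
Then $\vt a=\pm a$. Exchanging $\xi$ and $\xi'=r_{a,k}\xi$ if necessary, we assume
$\vt a=a$. Near the point, $Z_\xi\cap Z^\circ$ consists of two pieces, lying over
the rays $\pm x>0$, $y=0$. Likewise $Z_{\xi'}\cap Z^\circ$ consists of two pieces
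over the rays $x=0$, $\pm y>0$. Given sections on these sets, we call their
restrictions to the four pieces $A_\pm$ and $B_\pm$ respectively.

\begin{defi}\rm
A \emph{matching family} of sign $\ep=\pm1$ is a family of flat sections $A_\xi$
over $Z_\xi\cap Z^\circ$, for $\xi\in\Xi$, such that at every point as above
\begin{equation}\label{M1}
A_+-\ep A_-=\gamma_aB_+\qquad\text{after continuation in }y\ge0 .
\end{equation}
This is required for both $(a,k)$ and $(-a,-k)$. The $\gamma_a$ are non-zero
constants which depend only on the length of $a$.
\end{defi}

For an equivariant family with $\ep=1$ and $\gamma_a=z_a/c_a$, condition
\eqref{M1} is equivalent to
\begin{equation}\label{M2}
B_++B_-=c_aA_+\qquad\text{after continuation in }x\ge0 .
\end{equation}
Indeed, in $x\ge0$ the two conditions read $(T-1)A_+=\gamma_aB_-$ and
$(1+T^{-1})B_-=c_aA_+$, and $(1+T^{-1})(T-1)=z_a$.

\begin{lem}\label{uniq}
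Let $U\subset V$ be open. A matching family over $U\times F$ is zero if it
vanishes wherever $u$ lies in an open chamber. The same holds for a family which
is indexed by the linear involutions and defined only for small $u$ and
$\nabla f$.
\end{lem}
\pf
We use descending induction on $\dim V^\vt$. It suffices to treat points
$(u,f)\in Z_\xi$ with $u$ generic in $V^\vt$. The roots vanishing at $u$ are then
those with $\vt a=-a$. If there are none, $u$ lies in an open chamber.

Otherwise the hyperplanes $a^\vee=k$ of these roots cut the slice
$\{f+\vt f=\beta\}$ into alcoves. A generic point on a facet of the alcove of $f$
lies on exactly one plane. There \eqref{M1} expresses $A_\xi$ through the sections
for an involution whose first component $s_a\vt$ has a larger fixed space. Near
the origin the argument is the same, with chambers in place of alcoves. $\Box$
\medskip

Let an equivariant matching family be given. For $\beta\in\hQ^\sigma$, the section
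$A_{(\sigma,\beta)}$ defines an element $A_\beta\in M$. We define a linear map
$\kappa:\C[\hQ^\sigma]\to M$ by $\kappa(\eta^\beta)=\ep^{\hgt\beta}A_\beta$.
Equivariance gives
\begin{equation}\label{lin}
X^\beta\kappa(g)=\kappa(\eta^{\beta+\sigma\beta}g).
\end{equation}

Call a character $\zeta$ of $\hQ$ \emph{regular} if its stabilizer in $W_\Sigma$
is trivial and $\zeta(a)\ne1$ for all $a\in\Sigma$. Let $M_\zeta$ be the
localization of the $\C[\hQ]$-module $M$ at $\zeta$. Then $\phi_w$ maps
$M_{w^{-1}\zeta}$ to $M_\zeta$. By \eqref{lin},
\begin{equation}\label{supp}
\kappa(g)=0\ \text{ in }M_\zeta\quad\text{unless }\sigma\zeta=\zeta.
\end{equation}
For an orbit $o\ni a$, with the notation \eqref{orb}, put
\begin{equation}\label{bo}
b_o=\frac{\mu_{-o}}{\mu_o}\prod_{b\in o}G_b(\eta^{-b-\sigma b})
=\begin{cases}\ep-z_a\eta_o/(1-\eta_o^2)&\text{if }|o|=1,\\
1-z_a^2\eta_o/(1-\eta_o)^2&\text{if }|o|=2.\end{cases}
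\end{equation}
By \eqref{lin}, the denominators act invertibly on the localized image of
$\kappa$. The next lemma is the key to the proof, and it will be used with both
signs.

\begin{lem}\label{key}
Let $\zeta$ be regular and $\sigma$-fixed, and let $w\in W_\Sigma^\sigma$. Then in
$M_\zeta$
\[
\phi_w\,\kappa(w^{-1}g)=\kappa(b_wg),\qquad b_w=\prod_{o\subset\Sigma(w)}b_o .
\]
\end{lem}
\pf
Every $w\in W_\Sigma^\sigma$ is a product, with lengths adding, of longest
elements attached to orbits $O$ of simple roots. So we may assume that $w$ is such
a longest element. We work near a generic $\sigma$-fixed point $u$ of the face of
$C$ defined by $O$. Let $\beta\in\hQ^\sigma$, $a\in O$ and $m=a^\vee(\beta)$.

(i) Let $O=\{a\}$. On $Z_{(\sigma,\beta)}$ we have $a^\vee(f)=m/2$. If $m=2k+1$,
the section is flat across the wall, so $A_\beta=T_a^{(k+1)}A_{w\beta}$.

If $m=2k$, apply \eqref{M1} to $\beta$ above $H_{a,k}$, and to $\beta+a$ below
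$H_{a,k+1}$. Both relations involve the same section $B$, belonging to
$(s_a\sigma,\beta-ka)$ on $k<a^\vee(f)<k+1$. They give
\[
A_\beta-\ep T_a^{(k+1)}A_{w\beta}=\gamma_aB
=T_a^{(k+1)}A_{w\beta-a}-\ep A_{\beta+a}.
\]
Put $g=\eta^\beta$ if $m$ is odd and $g=\eta^\beta(1+\eta^a)$ if $m$ is even. In
both cases
\[
T_a^{(k+1)}\kappa(wg)=\ep\kappa(g),\qquad wg=\eta^{-(2k+1)a}g .
\]
Now \eqref{phi} gives the assertion for this $g$. For even $m$, subtract the
assertions for $\beta$ and $\beta+a$, and cancel $1-X^a$. This gives it for
$g=\eta^\beta$.

(ii) Let $O=\{a,b\}$ with $a\perp b$, and put $Y=\eta^{a+b}$. On
$Z_{(\sigma,\beta)}$ we have $a^\vee(f)+b^\vee(f)=m$. Crossing both walls where
$-1<a^\vee(f)<0$ gives
\[
T_a^{(0)}T_b^{(m+1)}\kappa(Y^{-m}\eta^\beta)=\kappa(\eta^\beta).
\]
Expand by \eqref{phi}. The terms with a single $\phi$ vanish by \eqref{supp}. What
remains is the assertion, with $b_w=1-z_a^2Y/(1-Y)^2$.

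(iii) Let $O=\{a,b\}$ be of type $A_2$, and again put $Y=\eta^{a+b}$. Multiplying
by a power of $X^a$, we may assume $m=0$. Write $A=A_\beta$ and
$\xi'=(w\sigma,\beta)$. The involution $\xi'$ commutes with $s_a$ and $s_b$. Its
fixed set contains the directions $a$ and $b$ of $F$, which are divided into six
sectors.

Let $B_1\in M$ be the value of $A_{\xi'}$ on the sector $a^\vee<0<b^\vee$,
$a^\vee+b^\vee<0$. Let $B_0$ be its value on the sector $a^\vee,b^\vee<0$.
Equivariance gives $B_0=T_bB_1$. Relation \eqref{M1} below $H_{a+b,0}$ gives
$T_b^{-1}T_aT_bA-\ep A=\gamma_aB_1$. Hence $\gamma_aB_0=(T_a-\ep)T_bA$, and by
symmetry
\[
(T_a-\ep)T_bA=(T_b-\ep)T_aA .
\]
Put $\theta(x)=z_a/(1-x)$. In $M_{s_b\zeta}$, by \eqref{supp}, this relation
becomes
\[
\phi_a\phi_bA+(\theta(X^a)-\ep)\phi_bA=\phi_b\theta(X^a)A .
\]
Apply $\phi_b$. We find that $\phi_w$ multiplies $\eta^\beta$ by
\[
\Bigl(1-\frac{z_a^2Y}{(1-Y)^2}\Bigr)\bigl(\ep+\theta(Y)-\theta(Y^2)\bigr).
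\]
This is $b_w$, because $\theta(Y)-\theta(Y^2)=z_aY/(1-Y^2)$ and
$\eta_{\{a+b\}}=-Y$. $\Box$
\medskip

We now construct matching families from the Lusztig--Vogan module.

\begin{lem}\label{model}
Let $\Sigma=S_J$. There is a Hecke local system with an equivariant matching
family, having $\ep=1$ and $\gamma_a=z_a/c_a$, such that $\kappa$ is injective and
its image generates $M$.
\end{lem}
\pf
The group $\mathcal G=\Z\Sigma\rtimes W_\Sigma$ is a Coxeter group acting on $F$,
with reflecting hyperplanes $a^\vee=k$. Fix an alcove $D$. Each $\xi\in\Xi$ lies in
a coset $\mathcal G\omega$ with $\omega D=D$ and $\omega^2=1$. By Lemma~\ref{LV},
the space $\mathsf M=\bigoplus_{\xi\in\Xi}\C a_\xi$ is a module over the Hecke
algebra of $\mathcal G$. The stabilizer of $D$ in $\Gamma_0$ acts compatibly, by
conjugating the indices.

Place a copy $v\otimes\mathsf M$ over $V\times vD$ for each $v\in\mathcal G$. Let
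$a^\vee=k$ be a wall of $D$, with reflection $r$ and with $a^\vee<k$ on $D$. Glue
$r\otimes\mathsf M$ to $\mathsf M$ by $\sT_r$ where $a(u)<0$, and by $\sT_r^{-1}$
where $a(u)>0$. As in Lemma~\ref{equiv}, this defines a Hecke local system.

Choose $u_0\in V$ fixed by $W_\Sigma$ and $\sigma$, and let $\hat u\in F$ be the
function $(u-u_0,\,\cdot-u_0)$. Then $a^\vee(\hat u)$ is a positive multiple of
$a(u)$. For $(u,f)\in Z_\xi\cap Z^\circ$ we have $\xi(f+s\hat u)=f-s\hat u$, and
the line $(u,f+s\hat u)$ stays in $Z^\circ$. If $s>0$ and $f+s\hat u\in vD$,
continue $v\otimes a_{v^{-1}\xi v}$ along this line to $(u,f)$. This gives a flat
section $A_\xi^s$ on an open dense subset of $Z_\xi\cap Z^\circ$. These subsets
cover $Z_\xi\cap Z^\circ$ as $s$ varies.

We claim that $A_\xi^s$ does not depend on $s$. It suffices to take $(u,f)$
generic, so that the ray $s>0$ crosses one hyperplane at a time. By equivariance
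we may assume that it passes from $rD$ into $D$, so that $a(u)<0$. The wall
separates $f+s\hat u\in D$ from $f-s\hat u\in\xi D$. Its image under $\xi$ meets
the line at a negative value of $s$. So $r\xi<\xi$ and $r\xi\ne\xi r$. Then
\eqref{LVf} gives $\sT_ra_{r\xi r}=a_\xi$, which is the claim. We thus have an
equivariant family $A_\xi$.

Next let $(u,f)$ be a point on exactly one plane $H_{a,k}$, with $\xi$ and $\xi'$
as before. For small $s>0$, the point $f+s\hat u$ lies on the hyperplane
$a^\vee=k$ and on no other. We may assume that the alcove below it is $D$. Then
$r\xi'=\xi'r=\xi>\xi'$. Moreover $B_-$, $B_+$ and $A_-$ are the continuations of
$a_{\xi'}$, $r\otimes a_{\xi'}$ and $a_\xi$. So \eqref{M2} for $(-a,-k)$ is the
relation $\sT_ra_{\xi'}+a_{\xi'}=c_ra_\xi$ of \eqref{LVf}. Hence the family is
matching.

Let $\xi=(\sigma,\beta)$ with $a^\vee(\beta)\ll0$ for all $a\in J$, and take
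$f_0\in D$. Put $f=(f_0+\xi f_0)/2$, and choose $u$ with
$\hat u\equiv(f_0-\xi f_0)/2$ modulo $\R\delta$. Then $(u,f)\in Z_\xi$, $u\in C$
and $f+\hat u\in D$. So $A_\beta=a_\xi$. By \eqref{lin}, any finite set of
exponents $\beta$ can be translated into this range. Hence $\kappa$ is injective.

Finally, apply Lemma~\ref{uniq} to the quotient of $M$ by the submodule generated
by the image of $\kappa$. It shows that the family takes its values in that
submodule, and we replace $M$ by it. $\Box$

\section{Proof by the Legendre transformation}

Put $L=\{\lambda\in P:\lambda+\sigma\lambda\in Q\}$. If $\lambda\notin L$, then
$\lambda^*\ne\lambda$. Also $\psi(P_\lambda)$ has no exponent in $Q$, so
$\FS_\sigma(\lambda)=0$. From now on we consider only weights in $L$.

With $e^\delta=q^2$, the algebra $\mathcal H_S$ acts on $\C[L]$ by
\[
X^\beta=e^\beta,\qquad T_a=G_a(e^a)s_a+\frac{z_a}{1-e^a};
\]
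see \cite[\S4.3]{M3}. Let $\dagger$ be the anti-involution of $\mathcal H_S$ which
fixes the generators. It makes the dual space $N=\C[L]^*$ a left module, and we
let $\mathcal L$ be the corresponding local system. The first relation in
\eqref{bern} holds for all $\beta\in L\oplus\frac12\Z\delta$, with
$e^{\delta/2}=q$. So $\mathcal L$ is equivariant under
$\Gamma=(L\oplus\frac12\Z\delta)\rtimes W_S$, and this group normalizes $\Xi$.

For $\ep=1$, put $\eta^\beta=e^\beta$ for $\beta\in Q^\sigma$, $\eta^\delta=q$ and
$\mu=\prod_{o\subset S_+}\mu_o$.

\begin{prop}\label{exist}
The system $\mathcal L$ has a $\Gamma$-equivariant matching family with $\ep=1$
and $\gamma_a=z_a/c_a$, for which
\begin{equation}\label{kap}
\kappa(g)(E)=[g\,\psi(E)\,\mu]_0\qquad(E\in\C[L]).
\end{equation}
\end{prop}
\pf
Formula \eqref{kap} and the action of $W_S$ prescribe the family over all open
alcoves, in a $\Gamma$-equivariant way. We show that these data extend over
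$U\times F$ for a small ball $U$ around each point $u_0$. By Lemma~\ref{uniq}, the
local extensions then agree on overlaps, and the result is $\Gamma$-equivariant.

We may assume that $u_0\in\overline C$ and that some $\vt\in W_S\sigma$ fixes
$u_0$. Then $\sigma u_0=u_0$, and all such $\vt$ lie in $W_J\sigma$. Here $J$ is
the set of simple roots vanishing at $u_0$, and $W_J$ is the Weyl group of $S_J$.
Let $M_0$ and $\kappa_0$ be given by Lemma~\ref{model}. By Lemma~\ref{equiv}, it
suffices to find a homomorphism of $\mathcal H_{S_J}$-modules $M_0\to N$ sending
$\kappa_0(g)$ to $\kappa(g)$.

So suppose that $\sum_ih_i\kappa_0(g_i)=0$. We must show that
$\sum_i[g_i\psi(h_i^\dagger E)\mu]_0=0$ for all $E$. Put
$\mu_J=\prod_{o\subset(S_J)_+}\mu_o$. The constant term is an integral over the
torus $|\eta^\beta|=q^{\beta(u_0)}$. Both this torus and $\mu/\mu_J$ are invariant
under $W_J^\sigma$. It is therefore enough to prove that
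\begin{equation}\label{symm}
\sum_i\sum_{w\in W_J^\sigma}w\bigl(g_i\,\psi(h_i^\dagger E)\,\mu_J\bigr)=0 .
\end{equation}

We check \eqref{symm} at the points $\eta_u:\eta^\beta\mapsto q^{\beta(u)}$ with
$u\in V^\sigma$ generic, which are Zariski dense. Regard $e^\lambda$ as the
function $q^{2\lambda(\cdot)}$ on $V$, and put $\zeta(\beta)=q^{2\beta(u)}$. Only
the restriction of $E$ to the orbit $W_Ju$ matters. On functions on this orbit,
the characteristic function $\mathbf1_u$ satisfies
\[
\phi_w^\dagger\mathbf 1_u
=\prod_{a\in\Sigma(w)}G_a(\zeta(-a))\;\mathbf1_{w^{-1}u}.
\]
So $\mathbf1_u$ generates all functions on the orbit. Replacing $h_i$ by $hh_i$
for a suitable $h$, we may assume $E=\mathbf1_u$.

Every $h\in\mathcal H_{S_J}$ is a sum $\sum_wr_w(X)\phi_w$ with $r_w$ regular at
$\zeta$. By \eqref{supp} and Lemma~\ref{key}, $(M_0)_\zeta$ is therefore the
localization of the image of $\kappa_0$. Since $\kappa_0$ is injective, there is a
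linear form $\ell$ on $(M_0)_\zeta$ with $\ell X^\beta=\zeta(\beta)\ell$ and
$\ell(\kappa_0(g))=g(\eta_u)$. We claim that
\[
\sum_{w\in W_J^\sigma}w\bigl(g\,\psi(h^\dagger\mathbf1_u)\,\mu_J\bigr)(\eta_u)
=\mu_J(\eta_u)\,\ell(h\kappa_0(g)).
\]
It suffices to take $h=\phi_w$. If $w\notin W_J^\sigma$, both sides vanish. If
$w\in W_J^\sigma$, the equality follows from Lemma~\ref{key}, the first expression
in \eqref{bo}, and $w\mu_J/\mu_J=\prod_{o\subset\Sigma(w)}\mu_{-o}/\mu_o$. The
claim implies \eqref{symm}. $\Box$
\medskip

We now change coordinates on $Z$ by the Legendre transformation
\[
(u,f)\longmapsto(u',f')=(-\nabla f,\ u+f(u)\delta).
\]
Its effects are read off directly from this formula.
\begin{itemize}
\item The plane $H_{a,k}$ with $a=\alpha+jd_\alpha\delta$ becomes the plane
$H_{a',-j}$ of $S'$, where $a'=\alpha'+kd_\alpha\delta$. The transverse
coordinates become $(x',y')=(-d_\alpha y,\,x/d_\alpha)$, so the orientation is
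preserved.
\item The actions of $W$ and $\delta$ are unchanged. Translation of $V$ by
$\beta\in Q'$ becomes addition of $\beta$ to $f'$. Addition of $\lambda\in L$ to
$f$ becomes translation of $V$ by $-\lambda$. So $\Gamma$ becomes
$(Q'\oplus\frac12\Z\delta)\rtimes W'$, where $W'=L\rtimes W=\Omega\ltimes W_{S'}$
and $\Omega\cong L/Q$ stabilizes the fundamental alcove $C'$.
\item The involution $(\sigma,0)$ becomes $(-\sigma,0)=(w_0*,0)$. So $\Xi$ becomes
the set of involutions attached to $(S',*)$.
\item Relation \eqref{M2} becomes \eqref{M1} with $\ep=-1$.
\end{itemize}
Thus $\mathcal L$ is also a Hecke local system for $S'$, and \emph{the family of
Proposition~\ref{exist} is a matching family of sign $-1$ for $(S',*)$}.

We identify the sections over $C'\times F$ with $N$ through the contractible set
$\{u\in C,\ u'\in C'\}$. Write $Y^\beta$, $T'_a$ and $\kappa'$ for the objects
$X^\beta$, $T_a$ and $\kappa$ in the new coordinates. From here on, $\eta$,
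$\mu_o$, $b_o$, $\phi_w$ and $\Sigma(w)$ refer to $(S',*)$ and $\ep=-1$. All these
operators are transposes of operators on $\C[L]$, which we write on the right.

For $1\le i\le n$, the operators $T'_{\alpha_i'}$ and $T_{\alpha_i}$ are the same
half-turn, and we call it $T_i$. Let $\beta\in Q'$ be antidominant. Every wall met
on the way from $C+\beta$ to $C$ is crossed at a place where $-1<a^\vee(f)<0$. So
$Y^\beta$ is the product of the $T_a$ along a reduced word for the translation
$t(\beta)$. Its transpose is Cherednik's operator $Y^{-\beta}$ of \cite{M3}.

Let $\ev\in N$ be evaluation at the positive real point
$e^{\alpha_i}=t_{\alpha_i}^{-2}$. Let $\zeta_0$ be the character with
$\zeta_0(\alpha_i')=t_{\alpha_i}^{-2}$ and $\zeta_0(\delta)=q^2$. For
$\lambda\in L$, let $w_\lambda$ be the shortest element of $W'$ with
$w_\lambda(0)=\lambda$, and put $\zeta_\lambda=w_\lambda\zeta_0$. These characters
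are regular and distinct. We quote the following facts from
\cite[\S\S2.8, 5.2, 5.3]{M3}, for the parameters $(q^2,t^2)$.
\begin{itemize}
\item The space $\C[L]$ has a basis of non-symmetric Macdonald polynomials
$E_\lambda$ with $E_\lambda Y^\beta=\zeta_\lambda(\beta)E_\lambda$. They can be
normalized by $\ev(E_\lambda)=1$, and then $E_0=1$.
\item The polynomial $P_\lambda=P_\lambda(q^2,t^2)$ is a combination of the
$E_\nu$ with $\nu\in W\lambda$, and
\begin{equation}\label{eval}
\ev(P_\lambda)=\prod_{\alpha>0}t_\alpha^{-\lambda_\alpha}
\frac{(t_\alpha^2y_\alpha^2;p_\alpha^2)_{\lambda_\alpha}}
{(y_\alpha^2;p_\alpha^2)_{\lambda_\alpha}}.
\end{equation}
\end{itemize}

Let $\eta_0$ be the character of $(\Z S')^*$, the $*$-fixed lattice, which sends
$\eta^\delta$ to $(-1)^hq$ and $\eta^{\sum m_i\alpha'_i}$ to
$\prod\tau_{\alpha_i}^{-m_i}$. For an orbit $o$, put
\[
F_o=\mu_o\prod_{a\in o}t_aG_a(\eta^{a+a^*})
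=\begin{cases}(1+\tau_o\eta_o)/(1+\eta_o)&\text{if }|o|=1,\\
(1-\tau_o\eta_o)/(1-\eta_o)&\text{if }|o|=2.\end{cases}
\]
The two linear forms to be compared are $I=\kappa(1)$ and $I'=\kappa'(1)$.

\begin{lem}\label{nonsym}
We have $I'(E_\lambda)=0$ if $\lambda^*\ne\lambda$, and otherwise
\[
I'(E_\lambda)=I'(1)\prod_{o\subset\Sigma(w_\lambda^{-1})}
\frac{F_{-o}}{F_o}(\eta_0).
\]
\end{lem}
\pf
The vanishing follows from \eqref{supp}.

The operators $T^{(k)}_{\alpha_i}$ and $X^\lambda$ multiply $\ev$ by positive
numbers. So $\ev$ spans a subsystem of rank one over the region where $u$ is
small, with positive gluing maps. The operators $T'_a$ and $\pi\in\Omega$ can be
computed inside this region. Hence they also multiply $\ev$ by positive numbers,
which must be $t_a$ and $1$. It follows that $E_\lambda\phi_a$ is an eigenvector
of weight $s_a\zeta_\lambda$ on which $\ev$ takes the value
$G_a(\zeta_\lambda(a))$. Extend $\phi_w$ to $W'$ by $\phi_\pi=\pi$. Then for
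$w=w_\lambda$
\begin{equation}\label{create}
1\cdot\phi_{w^{-1}}=\prod_{a\in\Sigma(w^{-1})}G_a(\zeta_0(a))\;E_\lambda .
\end{equation}
No factor vanishes, since $\Sigma(w^{-1})$ contains no root of $R'$.

Consider the linear form $m(g)=\kappa'(g)(1)$. By \eqref{lin}, it kills the
multiples of $\eta^{\beta+\beta^*}-\zeta_0(\beta)$. By equivariance under
$\delta/2$, it kills the multiples of $\eta^\delta-(-1)^hq$. If $\alpha_i$ is
fixed by $*$, then $1\cdot\phi_{\alpha_i'}=0$. So by Lemma~\ref{key}, $m$ kills
the multiples of
\[
(1-\tau_{\alpha_i}\eta^{\alpha_i'})(1+\eta^{\alpha_i'}/\tau_{\alpha_i}).
\]
The second factor is invertible modulo $\eta^{2\alpha_i'}-t_{\alpha_i}^{-2}$.
These relations show that $m(g)=I'(1)\,g(\eta_0)$.

If $\lambda^*=\lambda$, then $w_\lambda$ is fixed by $*$. Since $*$ acts trivially
on $\Omega$, equivariance gives $\pi\kappa'(g)=\kappa'(\pi g)$. So
Lemma~\ref{key} applies to $w_\lambda^{-1}$. Pair it with $E_0=1$, taking $g=1$,
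and use \eqref{create} and \eqref{bo}. $\Box$

\begin{lem}\label{prop}
We have $I'(1)\ne0$, and $\FS_\sigma(\lambda)=I'(P_\lambda)/I'(1)$.
\end{lem}
\pf
Let $E$ be $W$-invariant. Then $ET_i=t_{\alpha_i}E$, so the elements of $N$ which
kill $E$ form a subspace stable under all $T_i$. For small $u$ and $u'$, the
gluing maps are the $T_i^{\pm1}$. So this subspace defines a $W$-equivariant
subsystem there.

Suppose that $I'(E)=0$. Apply the second part of Lemma~\ref{uniq}, in the new
coordinates, to the quotient system. It shows that $A_\xi$ lies in the subsystem
for every linear $\xi$. In particular $I(E)=0$. Thus $I$ is a multiple of $I'$ on
invariant polynomials.

Finally, for $(S,\sigma)$ we have
$\mu=\Delta_\sigma\prod_{o\subset R_-}\mu_o^{-1}$. By \eqref{poinc}, $I(E)$ is a
non-zero constant times $[\psi(E)\Delta_\sigma]_0$. In particular $I(1)\ne0$, and
the lemma follows. $\Box$
\medskip

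\noindent{\it Proof of Theorem~\ref{main}.}
If $\lambda^*\ne\lambda$, no weight in $W\lambda$ is fixed by $*$. So
$\FS_\sigma(\lambda)=0$ by the last two lemmas.

Let $\lambda^*=\lambda$, and put $\lambda_1=-w_0\lambda$. The weights
$\nu\in W\lambda$ correspond to the elements $v\in W$ which are minimal modulo the
stabilizer of $\lambda_1$. Explicitly, $w_\nu=v\,t(-\lambda_1)$, with lengths
adding. The weight $\nu$ is fixed by $*$ exactly when $v$ is.

The equations $P_\lambda T_i=t_{\alpha_i}P_\lambda$ show that the coefficient of
$E_\nu$ in $P_\lambda$ is proportional to $c(\zeta_\nu)$, where
\[
c(\zeta)=\prod_{\alpha>0}t_\alpha G_{\alpha'}(\zeta(-\alpha')).
\]
If $v$ is not minimal, then $v\alpha_i<0$ for some $i$ with
$(\lambda_1,\alpha_i)=0$, and so $c(v\zeta_{-\lambda_1})=0$. Hence
$\sum_\nu c(\zeta_\nu)$ is a sum over all of $W$. By Macdonald's identity it is a
non-zero constant $K$, independent of $\lambda$. Therefore
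\[
P_\lambda=K^{-1}\ev(P_\lambda)\sum_{\nu\in W\lambda}c(\zeta_\nu)E_\nu .
\]

Put $\eta_1=t(-\lambda_1)\eta_0$. For minimal $v\in W^*$ we have
\[
c(\zeta_\nu)=\prod_{o\subset R'_-}\frac{F_o}{\mu_o}(v\eta_1),\qquad
\Sigma(w_\nu^{-1})=\Sigma(t(\lambda_1))\sqcup t(\lambda_1)\Sigma(v^{-1}).
\]
So Lemma~\ref{nonsym} gives
\[
c(\zeta_\nu)I'(E_\nu)=I'(1)\prod_{o\subset\Sigma(t(\lambda_1))}
\frac{F_{-o}}{F_o}(\eta_0)\;\prod_{o\subset R'_-}F_o(\eta_1)\;
\prod_{o\subset R'_-}\mu_o^{-1}(v\eta_1).
\]
The last product vanishes for non-minimal $v\in W^*$, for the same reason as
above. By \eqref{poinc}, its sum over $v$ is independent of $\lambda$. Comparing
with $\lambda=0$, we obtain
\begin{equation}\label{almost}
\FS_\sigma(\lambda)=\ev(P_\lambda)
\prod_{o\subset\Sigma(t(\lambda_1))}\frac{F_{-o}}{F_o}(\eta_0)
\prod_{o\subset R'_-}\frac{F_o(\eta_1)}{F_o(\eta_0)}.
\end{equation}

The set $\Sigma(t(\lambda_1))$ consists of the roots $-\alpha'+jd_\alpha\delta$
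with $\alpha>0$ and $1\le j\le m$, where $m=(\lambda_1,\alpha^\vee)$. We drop the
index $\alpha$. If $\alpha^*=\alpha$, then $\eta_o$ takes the value $yp^j$ at
$\eta_0$ on such a root. The contribution of $\alpha$ to the two products in
\eqref{almost} is
\[
\prod_{j=1}^m\frac{\tau+yp^j}{1+\tau yp^j}\cdot
\frac{(1+\tau yp^m)(1+y)}{(1+yp^m)(1+\tau y)}
=\tau^m\frac{(-py/\tau;p)_m\,(-y;p)_m}{(-\tau y;p)_m\,(-py;p)_m}.
\]
For a pair $\{\alpha,\alpha^*\}$ the value of $\eta_o$ is $y^2q^{2j}$, and the
contribution is
\[
t^{2m}\frac{(q^2y^2/t^2;q^2)_m\,(y^2;q^2)_m}{(t^2y^2;q^2)_m\,(q^2y^2;q^2)_m}.
\]
The product of these contributions is unchanged when $\lambda_1$ is replaced by
$\lambda$, since $-w_0$ is a diagram automorphism commuting with $*$. Multiply by
\eqref{eval} and use $(x^2;p^2)_m=(x;p)_m(-x;p)_m$. This gives the stated formula.
$\Box$

\section{Kawanaka's $q$-Littlewood formula}

We use the notation of \cite{M2} for partitions and symmetric functions.

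\begin{cor}
The identities \eqref{lsw} and \eqref{kawa} hold.
\end{cor}
\pf
Take $R=A_{2n-1}$ and $\sigma=-w_0$. Then $*=1$, and $\psi(P_\lambda)$ is
$P_\lambda(z_1^{\pm1},\dots,z_n^{\pm1};q^2,t^2)$. Put $\tau=-t$. We use the hook
identity
\[
\prod_{1\le i<j\le2n}
\frac{(c\tau^{j-i};q)_{\lambda_i-\lambda_j}}{(c\tau^{j-i-1};q)_{\lambda_i-\lambda_j}}
=\frac{\prod_i(c\tau^{2n-i};q)_{\lambda_i}}
{\prod_{s\in\lambda}(1-cq^{a(s)}\tau^{l(s)})}
\]
with $c=\tau$ and $c=-q$. It turns Theorem~\ref{main} into
\[
(-1)^{|\lambda|}b_\lambda(q^2,\tau^2)\FS_\sigma(\lambda)
=\prod_{s\in\lambda}\frac{1+q^{a(s)}\tau^{l(s)+1}}{1-q^{a(s)+1}\tau^{l(s)}}
\prod_i\frac{(\tau^{2n-i+1};q)_{\lambda_i}}{(-q\tau^{2n-i};q)_{\lambda_i}}.
\]
The last product tends to $1$ as $n\to\infty$. By the Cauchy identity, the left
side of \eqref{lsw} is therefore the limit of the $\Delta_\sigma$-average of
\[
\exp\sum_{k\ge1}\frac{p_k(-x)\,\xi_k}{v_k},\qquad
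\xi_k=\sum_i(z_i^k+z_i^{-k}),\qquad v_k=k\,\frac{1-q^{2k}}{1-t^{2k}}.
\]

Up to a constant, $\Delta_\sigma$ is the Weyl density of $SO(2n+1)$ multiplied by
\[
\exp\Bigl(\sum_{k\ {\rm odd}}\frac{t^k-q^k}{1-q^k}\,\frac{\xi_k}{k}
+\sum_{k\ge1}\frac{t^{2k}-q^{2k}}{1-q^{2k}}\,\frac{\xi_k^2}{2k}\Bigr).
\]
Under the Weyl density, each joint moment of the $\xi_k$ agrees for large $n$ with
that of independent Gaussian variables of variance $k$, with mean $-1$ for odd $k$
and $0$ for even $k$ \cite{DS}. So in the limit, taken coefficientwise in $q$ and
$t$, the $\xi_k$ are independent Gaussian variables of variance $v_k$ under
$\Delta_\sigma$. Their means are $-v_k(1-t^k)/(k(1-q^k))$ for odd $k$ and $0$ for
even $k$. The average thus tends to
\[
\exp\Bigl(\sum_{k\ {\rm odd}}\frac{1-t^k}{1-q^k}\,\frac{p_k(x)}k
+\sum_{k\ge1}\frac{p_k(x)^2}{2v_k}\Bigr),
\]
which is the right side of \eqref{lsw}. The case $\tau=q$ is \eqref{kawa}. $\Box$

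\section{Appendix: Unequal parameters}

\noindent{\it Proof of Proposition~\ref{sharp}.}
Set $q=0$ and $t_{\rm short}=0$, and write $l=t_{\rm long}$. A non-zero
specialization of a product of the stated form has all its non-zero roots on the
unit circle. So it suffices to find an indicator which specializes to a polynomial
in $l$ with leading coefficient $2$ and constant term $\pm1$.

Let $u(\nu)$ be the coefficient of $e^\nu$ in
$\prod_{\alpha>0}(1-e^\alpha)/(1-t_\alpha e^\alpha)$. By \eqref{poinc}, the
average of the orbit sum $m_\nu$ is $\sum_{\gamma\in W\nu}u(\gamma)$. We have
$u(0)=1$, and $u(\nu)=0$ unless $\nu$ is a sum of positive roots. For a simple
root $\alpha$, the product becomes antisymmetric under $s_\alpha$ after
multiplication by $e^{-\alpha/2}(1-t_\alpha e^\alpha)$. Hence
\[
u(\nu)=\begin{cases}t_\alpha u(\nu-\alpha)&\text{if }(\nu,\alpha^\vee)=1,\\
t_\alpha u(\nu-2\alpha)+(t_\alpha-1)u(\nu-\alpha)&\text{if }(\nu,\alpha^\vee)=2.
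\end{cases}
\]

For $C_n$, take the minuscule weight $\lambda=\epsilon_1$. The only non-zero
values $u(2\epsilon_i)$ are $u(2\epsilon_n)=l-1$ and $u(2\epsilon_{n-1})=l$. So
$\FS_1(\lambda)=2l-1$.

For $B_n$ and $F_4$, take the highest short root $\lambda$. Then $P_\lambda$ is
$m_\lambda$ minus its average, so
\[
\FS_1(\lambda)=\sum_{\gamma\ {\rm short}}
\bigl(u(2\gamma)-u(\gamma)|_{l\to l^2}\bigr).
\]
For $B_n$ the recurrence gives $u(\epsilon_{n-j})=-l^j$ and
$u(2\epsilon_{n-j})=l^{2j}-l^j$. So
$\FS_1(\lambda)=\sum_{j=0}^{n-1}(2l^{2j}-l^j)$.

For $F_4$, write weights in terms of the simple roots, the first two being long.
The non-zero terms are
\begin{gather*}
u(0001)=u(0010)=-1,\quad u(0110)=-l,\quad u(1110)=-l^2,\\
u(0022)=-1,\quad u(0220)=l^2-l,\quad u(2220)=l^4-l^2,\\
u(0222)=-l,\quad u(2222)=-l^2 .
\end{gather*}
So $\FS_1(\lambda)=2l^4-2l+1$. $\Box$

\end{document}
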